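\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nmax}{\overline{n}}
\newcommand{\nmin}{\underline{n}}
\newcommand{\dist}{\operatorname{dist}}

\title{Hermite-Pad\'e approximation for arbitrary rational perturbations of Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the type II Hermite-Pad\'e approximants of a Nikishin system, perturbed by any real rational functions with poles off the generating intervals, converge locally uniformly. The components may share poles, and the multi-indices may leave the diagonal by $o(|\bn|)$. Examples show that the conditions on the poles and on the multi-indices are sharp. We also treat unbounded intervals, certain poles lying on the intervals, and complex coefficients.
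\end{abstract}

\section{Introduction}

This paper is about simultaneous rational approximation of meromorphic functions. We ask when the poles of the approximants locate the poles of the functions and otherwise stay out of the domain of approximation.

\begin{definition}
Let the components of ${\bf f}=(f_1,\ldots,f_m)$ have asymptotic expansions in powers of $1/z$. Let $\bn\in\mathbb{Z}_+^m\setminus\{{\bf 0}\}$ and $|\bn|=n_1+\cdots+n_m$. A type II Hermite-Pad\'e approximant is a vector ${\bf R}_\bn=(P_{\bn,1}/Q_\bn,\ldots,P_{\bn,m}/Q_\bn)$ of quotients of polynomials such that $Q_\bn\not\equiv0$, $\deg Q_\bn\le|\bn|$, and
\[
\Phi_{\bn,j}:=Q_\bn f_j-P_{\bn,j}=\cO(z^{-n_j-1}),\qquad j=1,\ldots,m.
\]
\end{definition}

Throughout, $\cO(z^d)$ refers to $z\to\infty$ along the imaginary axis. Convergence \emph{inside} a domain means uniform convergence on its compact subsets. Zeros are counted with multiplicity. We put $\nmax=\max_jn_j$ and $\nmin=\min_jn_j$, and $\Lambda$ denotes an infinite sequence of distinct multi-indices.

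For a closed interval $\Delta\subsetneq\R$, let $\cM(\Delta)$ be the class of measures $s$ of constant sign, with infinite support in $\Delta$ and finite moments $c_\nu$. Write $\widehat s(z)=\int(z-x)^{-1}ds(x)$. We say that $s\in\mathcal C(\Delta)$ if, after an affine map of $\Delta$ into $\R_+$, Carleman's condition $\sum|c_\nu|^{-1/2\nu}=\infty$ holds. This is automatic for bounded $\Delta$.

For $m=1$ and bounded $\Delta$ the situation is well understood. Let $r$ be rational with poles off $\Delta$. Rakhmanov \cite{Rak} proved that the diagonal Pad\'e approximants of $\widehat s+r$ converge whenever $r$ is real. For complex $r$ he showed that some condition on $s$ is needed. By a theorem of Gonchar \cite{Gon}, $|s'|>0$ a.e.\ on $\Delta$ is enough. Our aim is to obtain the counterparts of these theorems for the systems introduced by Nikishin \cite{Nik}.

\begin{definition}
Let $m\ge2$ and $\sigma_j\in\cM(\Delta_j)$, $j=1,\ldots,m$, where $\Delta_j\cap\Delta_{j+1}=\emptyset$. Put $d\langle\sigma,\sigma'\rangle=\widehat{\sigma'}\,d\sigma$ and $s_{j,j}=\sigma_j$, and for $j<k$ put
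\[
s_{j,k}=\langle\sigma_j,s_{j+1,k}\rangle,\qquad s_{k,j}=\langle\sigma_k,s_{k-1,j}\rangle .
\]
Then $\widehat{\bf s}=(\widehat s_{1,1},\ldots,\widehat s_{1,m})$ is the Nikishin system of functions generated by $(\sigma_1,\ldots,\sigma_m)$. We set $\Delta_{m+1}=\emptyset$.
\end{definition}

We study ${\bf f}=\widehat{\bf s}+{\bf r}$, where $r_1,\ldots,r_m$ are rational, vanish at $\infty$, and have no poles on $\Delta_1$. Let $T$ be their monic least common denominator and $D=\deg T$. The zeros $\zeta$ of $T$ are called the poles of ${\bf r}$, and $\kappa(\zeta)$ denotes their multiplicity. Set $\Omega=\C\setminus(\Delta_1\cup\{T=0\})$.

For ${\bf r}={\bf 0}$, convergence was proved by Bustamante and L\'opez Lagomasino \cite{BL}; see also \cite{GRS,FL1,FL2}. The closest earlier result is \cite[Theorem 1.3]{FLM}, by Fidalgo Prieto, L\'opez Lagomasino and Medina Peralta. It gives convergence inside $\Omega$ under the following assumptions: ${\bf r}$ is real, no two $r_j$ have a common pole, the poles avoid $\Delta_1\cup\Delta_m$, and $\nmax-\nmin$ is bounded. The first and last measures are also subject to determinacy conditions. A type I analogue appears in \cite{LM}. For multi-level approximants, common poles are admitted in \cite{GLM} provided that a certain combination of the $r_j$ suffers no cancellation. We show that no condition of this kind is needed for type II approximants.

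\begin{theorem}\label{T1}
Let $\Delta_1,\ldots,\Delta_m$ be bounded. Let $r_1,\ldots,r_m$ be arbitrary real rational functions, vanishing at $\infty$, with poles outside $\Delta_1\cup\cdots\cup\Delta_m$. Suppose that
\begin{equation}\label{small}
\nmax-\nmin=o(|\bn|),\qquad \bn\in\Lambda .
\end{equation}
Then the following statements hold.
\begin{itemize}
\item[\rm A)] For large $|\bn|$, $\bn\in\Lambda$, the approximant is unique and $\deg Q_\bn=|\bn|$. Each pole $\zeta$ attracts exactly $\kappa(\zeta)$ zeros of $Q_\bn$. The other $|\bn|-D$ zeros are simple and lie in the interior of $\Delta_1$.
\item[\rm B)] ${\bf R}_\bn\to{\bf f}$ inside $\Omega$.
\end{itemize}
Moreover, $\limsup_{\bn\in\Lambda}\|f_j-P_{\bn,j}/Q_\bn\|_K^{1/|\bn|}<1$ for each $j$ and each compact $K\subset\Omega$.
\end{theorem}

This is a special case of a theorem which allows unbounded intervals and some poles on $\Delta_2,\ldots,\Delta_m$. To state it, put $u_{k,k}=v_{k,k}=1$ and
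\[
u_{k,i}=(-1)^{k-i}\widehat s_{k,i+1}\quad(i<k),\qquad v_{k,j}=\widehat s_{k+1,j}\quad(j>k).
\]
For $1\le i<k\le j\le m$ let
\[
b^k_{i,j}(z)=\int\frac{u_{k-1,i}(x)v_{k,j}(x)}{z-x}\,d\sigma_k(x),
\]
and for $1\le k\le j\le m$ let
\[
g_{k,j}=r_j-\sum_{i<k}b^k_{i,j}r_i,\qquad g_k:=g_{k,k}=\sum_{i\le k}u_{k,i}r_i .
\]
For $\zeta\notin\Delta_k$, let $\kappa_k(\zeta)\ge0$ be the highest order of the pole at $\zeta$ among $g_{k,k},\ldots,g_{k,m}$. Let $\kappa_{m+1}=0$. Thus $\kappa_1=\kappa$. We shall see in (\ref{kappa}) that $\kappa_k\ge\kappa_{k+1}$ in $\Omega_k:=\C\setminus(\Delta_k\cup\Delta_{k+1})$.

\begin{definition}
The level $k\in\{1,\ldots,m\}$ is \emph{determinate} if $\sigma_k\in\mathcal C(\Delta_k)$ or if some $\Delta_l$ with $1\le l\le m$, $|l-k|=1$, is bounded. A pole $\zeta$ is \emph{admissible} if
\[
\sum_k\big(\kappa_k(\zeta)-\kappa_{k+1}(\zeta)\big)\ge\kappa(\zeta),
\]
where the sum runs over the determinate levels $k$ with $\zeta\in\Omega_k$.
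\end{definition}

\begin{theorem}\label{T2}
Let ${\bf r}$ be real with admissible poles, and let the level $1$ be determinate. Suppose that either $\nmax-\nmin$ is bounded on $\Lambda$, or all the $\Delta_j$ are bounded and $(\ref{small})$ holds. Then {\rm A)} and {\rm B)} hold. In the second case the convergence is geometric.
\end{theorem}

If all levels are determinate and $\zeta\notin\bigcup\Delta_j$, the sum telescopes to $\kappa(\zeta)$. This gives Theorem \ref{T1}.

A pole $\zeta\notin\Delta_m$ is also admissible when the level $m$ is determinate and $g_m$ has a pole of order $\kappa(\zeta)$ there. This is the analogue of the condition in \cite{GLM}. It holds whenever $\zeta$ is a pole of only one $r_j$, since the $u_{m,j}$ do not vanish off $\Delta_m$. Hence Theorem \ref{T2} contains \cite[Theorem 1.3]{FLM} for all Nikishin systems in the sense of our definition. That paper also lets consecutive intervals share an end point, a configuration which we do not treat.

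As in \cite{FLM}, the zeros of $Q_\bn$ are located by means of an AT (Chebyshev) property.

\begin{theorem}\label{TAT}
Under the assumptions of Theorem \ref{T2}, the following holds for all $\bn\in\Lambda$ with $|\bn|$ large. Let $p_1,\ldots,p_m$ be real polynomials, not all zero, such that $\deg p_j<n_j$ and $\sum p_jr_j$ is a polynomial. Then $p_1+\sum_{j\ge2}p_j\widehat s_{2,j}$ has at most $|\bn|-D-1$ zeros on $\Delta_1$.
\end{theorem}

The next result shows that none of the intervals can be omitted from the hypothesis of Theorem \ref{T1}. It also shows that (\ref{small}) cannot be replaced by a cone around the diagonal, however narrow. In both cases one simple pole is enough.

\begin{theorem}\label{TD}
Let the $\Delta_j$ be bounded.
\begin{itemize}
\item[\rm a)] Let $2\le k\le m$ and let $I\subset\operatorname{supp}\sigma_k\setminus\Delta_1$ be an open interval. Take $r_j=0$ for $j<k$ and $r_j=v_{k,j}(\zeta)/(z-\zeta)$ for $j\ge k$. For all $\zeta$ in a dense $G_\delta$ subset of $I$, statement {\rm B)} fails for the multi-indices $(n,\ldots,n)$.
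\item[\rm b)] Let $m=2$, $\Delta_1=[-4,-3]$, and let $\sigma_2$ be Lebesgue measure on $\Delta_2=[-1,1]$. For each $\theta>0$ there exist $\zeta>1$ and a sequence $\Lambda$ with $0\le n_1-n_2\le\theta n_2$ such that {\rm B)} fails for ${\bf r}=(1/(z-\zeta),0)$.
\end{itemize}
\end{theorem}

Finally, we extend Gonchar's theorem.

\begin{theorem}\label{TC}
Let the $\Delta_j$ be bounded and $|\sigma_j'|>0$ a.e.\ on $\Delta_j$. Let the $r_j$ have complex coefficients and poles outside $\Delta_1\cup\cdots\cup\Delta_m$, and let $\nmax-\nmin$ be bounded on $\Lambda$. Then the conclusions of Theorem \ref{T1} hold, except that the remaining $|\bn|-D$ zeros are only asserted to accumulate on $\Delta_1$.
\end{theorem}

The proofs rest on one observation. With common poles, the $\kappa(\zeta)$ linear conditions at $\zeta$ need not produce zeros of any single linear form. They are distributed among $m$ forms of very different sizes, the $k$-th of which receives $\kappa_k-\kappa_{k+1}$ zeros. Only the total enters the final count.

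Section 2 contains the basic estimate and derives Theorem \ref{T2} from Theorem \ref{TAT}, which is proved in Section 3. Sections 4 and 5 are devoted to Theorems \ref{TD} and \ref{TC}. The letter $C$ denotes positive constants independent of $\bn$.

\section{Auxiliary results}

Let $V_\bn$ be the space of real vector polynomials $\bp=(p_1,\ldots,p_m)$ with $\deg p_j<n_j$, and put
\[
L_k=L_k[\bp]=\sum_{j\ge k}v_{k,j}\,p_j,\qquad k=1,\ldots,m .
\]
We use the following theorem of Fidalgo Prieto and L\'opez Lagomasino \cite[Theorem 1.1]{FL2}. It applies to every Nikishin system, including the reversed ones.

\begin{lemma}\label{perfect}
If $\bp\in V_\bn$ and $(p_k,\ldots,p_m)\ne{\bf 0}$, then $L_k$ has at most $n_k+\cdots+n_m-1$ zeros in $\C\setminus\Delta_{k+1}$.
\end{lemma}

In particular, for ${\bf r}={\bf 0}$ the monic denominator $Q^0_\bn$ is unique and has $|\bn|$ simple zeros in the interior of $\Delta_1$.

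Let $\mu\in\cM(\Delta)$, and let $B$ be real analytic and of polynomial growth on $\Delta$. We write $G\sim B\mu$ if $G-\widehat{B\mu}$ is a real polynomial. For example, $L_k\sim L_{k+1}\sigma_{k+1}$. The next lemma is standard; compare \cite[Lemma 2.1]{FLM}.

\begin{lemma}\label{division}
Let $G\sim B\mu$, $G\not\equiv0$, $G=\cO(z^d)$. Let $w$ be a real polynomial with zeros off $\Delta$ such that $G/w$ is holomorphic in $\C\setminus\Delta$. Then $G/w\sim B\mu/w$. If $N:=\deg w-d-1\ge1$, then
\begin{equation}\label{orth}
\frac{G(z)}{w(z)}=\int\frac{B(x)\,d\mu(x)}{w(x)(z-x)},\qquad \int x^\nu\frac{B(x)\,d\mu(x)}{w(x)}=0,\quad 0\le\nu<N,
\end{equation}
and $B$ has at least $N$ sign changes in the interior of $\Delta$.
\end{lemma}

{\bf Proof.} The function $G-w\,\widehat{(B\mu/w)}$ is a polynomial, and it is divisible by $w$. This gives the first claim. Since $G/w=\cO(z^{-N-1})$, expansion at $\infty$ yields (\ref{orth}). Fewer than $N$ sign changes would force $B\mu=0$, and hence $G\equiv0$. \hfill$\Box$\medskip

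Let $\Delta^+\subsetneq\R$ be a closed interval or the empty set. Fix a closed disk $U$, disjoint from $\Delta^+$, with real center $x_0$.

\begin{lemma}\label{harnack}
Let $H=\pi+\widehat\tau\not\equiv0$, where $\pi$ is a real polynomial of degree at most $\ell$, $\ell\ge1$, and $\tau$ is a finite measure of constant sign on $\Delta^+$, possibly zero. Put $S=\max_U|H|$. For each $\delta>0$,
\begin{equation}\label{upper}
|H(z)|\le S\,\big(C(1+|z|)\big)^{\ell+2},\qquad \dist(z,\Delta^+)\ge\delta .
\end{equation}
For each $\zeta\notin\Delta^+$ and each small $\varepsilon>0$ there is a circle with center $\zeta$ and radius in $(\varepsilon,2\varepsilon)$ on which $|H|\ge C^{-\ell}S$. The constants do not depend on $H$ or $\ell$.
\end{lemma}

{\bf Proof.} Let $h_j$ be the Taylor coefficients of $H$ at $x_0$, so that $|h_j|\le C^jS$. The measure $d\widetilde\tau=(x-x_0)^{-\ell-1}d\tau$ has constant sign, and
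\[
H(z)=\sum_{j\le\ell}h_j(z-x_0)^j+(z-x_0)^{\ell+1}\int\frac{d\widetilde\tau(x)}{z-x},\qquad h_{\ell+1}=\int\frac{d\widetilde\tau(x)}{x_0-x}.
\]
Since $|x_0-x|/|z-x|\le1+|z-x_0|/\delta$, we obtain (\ref{upper}).

By (\ref{upper}) and the two-constants theorem, there is $z_1$ with $|z_1-\zeta|\le\varepsilon$ and $|H(z_1)|\ge C^{-\ell}S$. Cartan's minimum modulus theorem \cite[Ch.~I, Theorem 11]{Lev} and (\ref{upper}) then give $|H|\ge C^{-\ell}S$, with a new constant, in $|z-z_1|\le3\varepsilon$ outside disks whose radii add up to less than $\varepsilon/4$. Some circle of the required kind misses these disks. \hfill$\Box$\medskip

The following estimate is a quantitative version of \cite[Lemma 2]{BL} for varying weights. The use of a quadrature rule with few non-positive coefficients is classical in this subject.

\begin{lemma}\label{estimate}
Fix $\mu\in\cM(\Delta)$ and closed intervals $\Delta^-,\Delta^+$ disjoint from $\Delta$, where $\Delta^+$ may be empty. Consider a sequence of data consisting of
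\begin{itemize}
\item integers $N\to\infty$ and $\ell\ge1$;
\item real polynomials $w^\pm$ with zeros in $\Delta^\pm$, and $w$ with simple zeros in $\Delta$;
\item functions $H$ as in Lemma \ref{harnack}, with constant sign and finitely many zeros on $\Delta$.
\end{itemize}
Put $B=wH/w^+$ and $W=w^-w^+$. Suppose that $\deg w\le N+\ell$, $\deg W\le2N+\ell$, and that $G$ and $B$ satisfy $(\ref{orth})$ with $w^-$ in place of $w$. Assume one of the following:
\begin{itemize}
\item[\rm i)] $\Delta$ is bounded and $\ell=o(N)$;
\item[\rm ii)] $\ell$ is constant, and either $\mu\in\mathcal C(\Delta)$ or the number of zeros of $W$ in some bounded set tends to infinity.
\end{itemize}
Then, on each compact $K\subset\C\setminus(\Delta\cup\Delta^+)$,
\[
|HG/B|\le\eta S,\qquad\mbox{where}\quad\eta^{1/\ell}\to0 .
\]
In case {\rm i)}, $\limsup\eta^{1/N}<1$. In particular, for $\zeta\notin\Delta\cup\Delta^+$ we have $G/B\to0$ uniformly on the circles of Lemma \ref{harnack}.
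\end{lemma}

{\bf Proof.} We may assume that $d\omega=H\,d\mu/W$ is positive. The polynomial $w$ is $\omega$-orthogonal to all polynomials of degree less than $N$. So the interpolatory quadrature $\sum\beta_iF(x_i)$ at the zeros of $w$ is exact for $\deg F<\deg w+N$. Moreover,
\[
\frac{HG}{B}=WR,\qquad R(z)=\frac1{w(z)}\int\frac{w(x)\,d\omega(x)}{z-x}=\widehat\omega(z)-\sum_i\frac{\beta_i}{z-x_i}.
\]
Let $q$ be the factor of $w$ formed by the nodes with $\beta_i\le0$. The quadrature cannot be exact for $(w/q)^2$. Hence $2\deg q\le\deg w-N\le\ell$.

Let $\Pi\ge0$ on $\Delta$, $\deg\Pi<2N$, and $F=q^2\Pi$. Exactness for $(F(z)-F(x))/(z-x)$ and for $F$ gives
\[
|F(z)R(z)|=\Big|\int\frac{F(x)\,d\omega(x)}{z-x}-\sum_i\frac{\beta_iF(x_i)}{z-x_i}\Big|\le\frac{2}{\dist(z,\Delta)}\int F\,d\omega .
\]
Write $W=W_0W_1$ with $\deg W_0<2N$ and $\deg W_1\le\ell+1$. For $x\in\Delta$ and $z\in K$, each linear factor of $q$ contributes at most $C(1+|x|)$ to $|q(x)/q(z)|$. The same is true for the factors of $W_1$ and $|W_1(z)/W_1(x)|$. Together with (\ref{upper}), this yields
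\begin{equation}\label{extremal}
|W(z)R(z)|\le\frac{C^\ell S}{|\phi(z)|}\int|\phi(x)|(1+|x|)^{3\ell+3}\,d|\mu|(x),\qquad z\in K,
\end{equation}
for $\phi=\Pi/W_0$. Call \emph{nodes} the zeros of $W_0$, together with $\infty$ taken $2N-1-\deg W_0$ times. Then $\phi$ can be any real rational function of constant sign on $\Delta$ whose poles, with multiplicity, are among the $2N-1$ nodes.

Let $\Delta^*$ be the closure of $\Delta$ in $\overline\C$. Suppose that $t$ nodes lie in a fixed compact subset of $\overline\C\setminus\Delta^*$. Let $\mathcal B$ be the Blaschke product of this domain, real on the real axis, with zeros at these nodes. Then $\phi=2+\mathcal B+1/\mathcal B$ is rational, its poles are these nodes, and $0\le\phi\le4$ on $\Delta$. On $K$ we have $|\phi|\ge\vartheta^{-t}-3$ with a fixed $\vartheta<1$. In case i) we can take $t=2N-1$, and (\ref{extremal}) gives $\eta\le C^\ell\vartheta^{2N}$. In case ii), the same choice gives $\eta\to0$ along any subsequence for which the number of nodes in some bounded set tends to infinity.

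It remains to consider case ii) when $\Delta$ is a half line, $\mu\in\mathcal C(\Delta)$, and each bounded set contains a bounded number of nodes. Fix $t$. The $2t$ nodes $y$ of largest modulus tend to infinity, and the finite ones do so on the side opposite to $\Delta$. Take $\phi=P^2/\prod(1-x/y)$, with $P$ real and $\deg P\le t$. The product tends to $1$ on $K$ and is eventually at least $1/2$ on $\Delta$.

The measure $(1+|x|)^{3\ell+3}d|\mu|$ satisfies Carleman's condition, so it is determinate. (Translate $\Delta$ into $[1,\infty)$, where Stieltjes and Hamburger determinacy coincide; see \cite{Sch}.) Therefore its orthonormal polynomials $\varphi_s$ satisfy $K_t(z):=\sum_{s\le t}|\varphi_s(z)|^2\to\infty$ off $\Delta$, uniformly on $K$ by Dini's theorem. For each $z$, choose for $P$ the real or the imaginary part of $\sum_{s\le t}\overline{\varphi_s(z)}\varphi_s$, whichever is larger in modulus at $z$. Then (\ref{extremal}) gives $\limsup\eta\le C/\min_KK_t$. Now let $t\to\infty$. \hfill$\Box$\medskip

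{\bf Proof of Theorem \ref{T2}.} Assume Theorem \ref{TAT}. The equations for $Q_\bn$ are real, so we first consider real solutions.

The vectors $\bp\in V_\bn$ for which $\sum p_jr_j$ is a polynomial form a space of dimension at least $|\bn|-D$. For such $\bp$ we have $\sum p_j\Phi_{\bn,j}\sim Q_\bn L_1\sigma_1$ and $\sum p_j\Phi_{\bn,j}=\cO(z^{-2})$. Hence $\int Q_\bn L_1\,d\sigma_1=0$.

Suppose that $Q_\bn$ has fewer than $|\bn|-D$ sign changes in the interior of $\Delta_1$. Choose $\bp\ne{\bf 0}$ in this space so that $L_1$ vanishes at these points and at a finite end point of $\Delta_1$, with $|\bn|-D-1$ prescribed zeros in all. By Theorem \ref{TAT}, $L_1$ has no further zeros on $\Delta_1$. Then $Q_\bn L_1$ has constant sign, a contradiction. So the monic polynomial $w$ formed by the sign changes of $Q_\bn$ has degree at least $|\bn|-D$.

Fix $j$, and put $G=T\Phi_{\bn,j}$ and $B=TQ_\bn$. Then $G\sim Bs_{1,j}$ and $G=\cO(z^{D-\nmin-1})$. By \cite[Lemma 2.4]{FLM}, which allows common poles and any $\bn$ with $\nmin>D$, the function $G$ has at least $(m-1)(\nmin-D-1)$ zeros on $\Delta_2$. Let $w^-$ be formed by that many of them. Lemma \ref{division} gives (\ref{orth}) with $N=m(\nmin-D-1)+1$. Thus Lemma \ref{estimate} applies with
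\[
\mu=s_{1,j},\qquad w^+=1,\qquad H=TQ_\bn/w,\qquad \ell=C(\nmax-\nmin+1).
\]
When $\nmax-\nmin$ is bounded we take $\ell$ constant, here and in Section 3. The quotient $G/B$ equals $f_j-P_{\bn,j}/Q_\bn$.

Let $\zeta$ be a pole, and choose $j$ so that $f_j$ has a pole of order $\kappa(\zeta)$ there. We have $G/B\to0$ on circles of radius between $\varepsilon$ and $2\varepsilon$ about $\zeta$. By Rouch\'e's theorem, $Q_\bn$ has at least $\kappa(\zeta)$ zeros inside them. These zeros and those of $w$ exhaust the degree of $Q_\bn$. Every real solution therefore has degree $|\bn|$, which implies uniqueness. This proves A).

Finally, normalize $Q_\bn$ to be monic. Then $H\to T^2$, so $S/|H|$ is bounded on compact subsets of $\Omega$. Lemma \ref{estimate} now gives B) and the geometric rate. \hfill$\Box$

\section{Linear forms and the AT property}

For $i<k<j$, Fubini's theorem gives
\[
b^k_{i,j}(z)+u_{k,i}(z)v_{k,j}(z)=\int u_{k-1,i}(x)\frac{v_{k,j}(x)-v_{k,j}(z)}{z-x}\,d\sigma_k(x)=b^{k+1}_{i,j}(z).
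\]
Also $b^k_{i,k}=-u_{k,i}$ and $b^{k+1}_{k,j}=v_{k,j}$. By induction on $k$, it follows that
\begin{equation}\label{A}
A^k_i:=p_i+\sum_{j\ge k}b^k_{i,j}p_j=\sum_{l=i}^{k-1}u_{l,i}L_l,\qquad 1\le i<k\le m+1 .
\end{equation}
For $k\le m$ we have $A^k_i\sim L_k\,u_{k-1,i}\sigma_k$. The same identities give $g_{k,j}=g_{k+1,j}+g_kv_{k,j}$ for $j>k$. Consequently,
\begin{equation}\label{kappa}
\kappa_k(\zeta)=\max\{\kappa_{k+1}(\zeta),\ \mbox{order of the pole of $g_k$ at $\zeta$}\},\qquad\zeta\in\Omega_k,
\end{equation}
and
\begin{equation}\label{split}
\sum_jp_jr_j=\sum_{i<k}r_iA^k_i+g_kL_k+\sum_{j>k}g_{k+1,j}p_j .
\end{equation}

Let $M=(v_{k,j})$, an upper triangular matrix with unit diagonal. For $J\subset\{1,\ldots,m\}$ with $k$ elements, let $M_J$ be the minor formed by the first $k$ rows and the columns in $J$. Let $d(J)$ be the number of elements of $J$ greater than $k$. We put $M_\emptyset=1$.

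\begin{lemma}\label{minors}
$M_J$ is holomorphic in $\C\setminus\Delta_{k+1}$ and has no real zeros there. The function $z^{d(J)}M_J(z)$ has a finite non-zero limit at $\infty$ along the imaginary axis.
\end{lemma}

{\bf Proof.} Let $d=d(J)$; if $d=0$, then $M_J=1$. By (\ref{A}), the forms $A^{k+1}_1,\ldots,A^{k+1}_k$ arise from $L_1,\ldots,L_k$ by a transformation of determinant $1$. Hence $M_J=\pm\det(b^{k+1}_{i,j})$, where $i\le k$, $i\notin J$ and $j>k$, $j\in J$. By Andr\'eief's identity,
\[
M_J(z)=\pm\int_{x_1<\cdots<x_d}\det\big(u_{k,i}(x_t)\big)\det\big(v_{k+1,j}(x_t)\big)\prod_{t=1}^d\frac{d\sigma_{k+1}(x_t)}{z-x_t}.
\]
Lemma \ref{perfect}, with multi-indices made of zeros and ones, shows that neither determinant vanishes. So both have constant sign, and the claims follow. \hfill$\Box$\medskip

Given a permutation $\lambda$ of $\{1,\ldots,m\}$, put $I_k=\{\lambda(1),\ldots,\lambda(k)\}$. There is a unique combination $L_k^\lambda$ of $L_1,\ldots,L_k$ in which $p_{\lambda(1)},\ldots,p_{\lambda(k-1)}$ have coefficient $0$ and $p_{\lambda(k)}$ has coefficient $1$. By Cramer's rule,
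\begin{equation}\label{Llambda}
L^\lambda_k=p_{\lambda(k)}+\sum_{j\notin I_k}\pm\frac{M_{I_{k-1}\cup\{j\}}}{M_{I_k}}\,p_j .
\end{equation}
By Lemma \ref{minors}, the coefficient of $p_j$ is $\cO(1)$, unless $j\le k<\lambda(k)$, in which case it is $\cO(z)$. Hence $L_k^\lambda=\cO(z^{\nmax})$ for $\bp\in V_\bn$.

We say that $\lambda$ \emph{sorts} $\bn$ if $n_{\lambda(1)}\ge\cdots\ge n_{\lambda(m)}$, with ties listed by increasing index. For such $\lambda$, the conditions $j\notin I_k$ and $j<\lambda(k)$ imply $n_j<n_{\lambda(k)}$. Therefore
\begin{equation}\label{sorted}
L^\lambda_k=\cO(z^{n_{\lambda(k)}-1}).
\end{equation}

The next lemma is a form of the reordering theorem of \cite{FL1,FL2}. We give a proof because we need the new forms to be exactly (\ref{Llambda}).

\begin{lemma}\label{reorder}
For each $\lambda$, the minors $M_{I_k}$ have no zeros in $\C\setminus\Delta_{k+1}$. There exist $\rho_k\in\cM(\Delta_k)$, $k=2,\ldots,m$, such that for all real $\bp$
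\[
L_k^\lambda\sim L^\lambda_{k+1}\rho_{k+1},\qquad k=1,\ldots,m-1 .
\]
\end{lemma}

{\bf Proof.} For a finite union $E$ of closed intervals, let $\cP(E)$ be the algebra of functions holomorphic in $\C\setminus E$, real on $\R\setminus E$, and of polynomial growth on each set $\dist(z,E)\ge\delta$. Let $E\cap\Delta=\emptyset$, $B\in\cP(E)$, $G\in\cP(\Delta)$ and $\mu\in\cM(\Delta)$. Then
\begin{equation}\label{crit}
G\sim B\mu\quad\Longleftrightarrow\quad G-B\widehat\mu\in\cP(E).
\end{equation}
Indeed, $B\widehat\mu-\widehat{B\mu}=\int\frac{B(z)-B(x)}{z-x}d\mu(x)$ belongs to $\cP(E)$, and $\cP(E)\cap\cP(\Delta)$ consists of polynomials by Liouville's theorem.

We use induction on the number of inversions. The identity permutation is clear. Assume the lemma for $\lambda$, write $F_l=L_l^\lambda$, and let $\lambda'$ be obtained by interchanging $i=\lambda(k)$ and $j=\lambda(k+1)$, where $i<j$. We put $\Delta_l=\emptyset$ for $l>m$.

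Let $h=\pm M_{I_{k-1}\cup\{j\}}/M_{I_k}$ be the coefficient of $p_j$ in $F_k$. Taking for $\bp$ the $j$-th unit vector, we get $h\sim\rho_{k+1}$. Since $h=\cO(1)$, this means that $h=c+\widehat\rho_{k+1}$ with $c\in\R$. So $h$ has no non-real zeros. By Lemma \ref{minors}, it has no real zeros off $\Delta_{k+1}$ either. This proves the claim about the only new minor.

One of $\pm1/h$ is a non-rational Nevanlinna function. It is holomorphic off $\Delta_{k+1}$ and has a full asymptotic expansion at $\infty$. By the Hamburger-Nevanlinna theorem, $1/h=\pi+\widehat\tau$, with $\pi$ a real polynomial and $\tau\in\cM(\Delta_{k+1})$.

By uniqueness, the forms associated with $\lambda'$ are
\[
F'_k=F_k/h,\qquad F'_{k+1}=F_k-hF_{k+1},\qquad F'_l=F_l\quad(l\ne k,k+1).
\]
Clearly $F'_k\in\cP(\Delta_{k+1})$, and (\ref{crit}) gives $F'_{k+1}\in\cP(\Delta_{k+2})$. Furthermore,
\begin{align*}
F'_k-F'_{k+1}\widehat\tau&=F_{k+1}+\pi F'_{k+1}\in\cP(\Delta_{k+2}),\\
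F'_{k+1}+hF_{k+2}\widehat\rho_{k+2}&=F_k-h(F_{k+1}-F_{k+2}\widehat\rho_{k+2})\in\cP(\Delta_{k+1}\cup\Delta_{k+3}),
\end{align*}
the second line being needed only if $k+2\le m$. By (\ref{crit}), the lemma holds for $\lambda'$ with $\rho_k,\rho_{k+1},\rho_{k+2}$ replaced by $h\rho_k,\tau,-h\rho_{k+2}$, omitting those whose index is out of range. \hfill$\Box$\medskip

{\bf Proof of Theorem \ref{TAT}.} Suppose that for infinitely many $\bn\in\Lambda$ there is $\bp\in V_\bn\setminus\{{\bf 0}\}$ such that $\sum p_jr_j$ is a polynomial and $L_1$ has at least $|\bn|-D$ zeros on $\Delta_1$. We may assume that one permutation $\lambda$ sorts all these $\bn$. Let $Z_k$ be the number of zeros of $L^\lambda_k$ in $\Omega_k$. We will show that $\sum Z_k<D$ and that $\sum Z_k\ge D$.

\emph{Upper bound.} The form $L_1^\lambda=L_1/v_{1,\lambda(1)}$ has at least $|\bn|-D$ zeros on $\Delta_1$. Suppose that $L_k^\lambda$ has $X$ zeros on $\Delta_k$. Divide it by the real polynomial formed by these and the $Z_k$ zeros in $\Omega_k$. Lemmas \ref{reorder} and \ref{division} and (\ref{sorted}) show that $L_{k+1}^\lambda$ has at least $X+Z_k-n_{\lambda(k)}$ sign changes on $\Delta_{k+1}$. All these counts are positive since $\nmin>D$. In the end, the non-zero polynomial $L_m^\lambda=p_{\lambda(m)}$ has at least $n_{\lambda(m)}-D+\sum Z_k$ zeros. Hence $\sum Z_k<D$.

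\emph{Comparison of the forms.} Apply the same argument to an arbitrary permutation $\lambda'$, using only $L^{\lambda'}_k=\cO(z^{\nmax})$. It shows that $L_k^{\lambda'}$ has at least
\[
N_k:=|\bn|-D-(k-1)(\nmax+1)
\]
zeros on $\Delta_k$, which are sign changes when $k\ge2$. This applies to $L_k$. It also applies to $A_i^k$, with $N_{k-1}$ zeros on $\Delta_{k-1}$. Indeed, $A_i^k=L^{\lambda'}_{k-1}$ for any $\lambda'$ which preserves $\{1,\ldots,k-1\}$ and has $\lambda'(k-1)=i$.

Let $k\ge2$ be determinate and $i<k$. We apply Lemma \ref{estimate} to
\[
G=A^k_i,\qquad B=L_k,\qquad\mu=u_{k-1,i}\sigma_k,\qquad\Delta^\pm=\Delta_{k\pm1}.
\]
Let $w^-$ be formed by $N_{k-1}$ zeros of $G$ on $\Delta_{k-1}$. Then (\ref{orth}) holds with $N=N_k$. Let $w$ be formed by all the sign changes of $L_k$ on $\Delta_k$. Let $w^+$ be formed by those of $L_{k+1}$ on $\Delta_{k+1}$, with $w^+=1$ if $k=m$. By Lemma \ref{perfect},
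\[
N_k\le\deg w\le(m-k+1)\nmax,\qquad\deg w^+\le(m-k)\nmax,
\]
while $N_k\ge(m-k+1)\nmax-C(\nmax-\nmin+1)$. The function $H=w^+L_k/w$ has constant sign on $\Delta_k$. For $k=m$ it is a polynomial. For $k<m$ it satisfies $H\sim w^+L_{k+1}\sigma_{k+1}/w$, and this measure has constant sign. The degree bounds show that $H=\cO(z^\ell)$, and that the conditions on $\deg w$ and $\deg W$ hold, with $\ell=C(\nmax-\nmin+1)$.

The assumptions of the theorem give i) or ii) of Lemma \ref{estimate}. Here we use that $u_{k-1,i}$ is bounded on $\Delta_k$, and that $\deg w^-$ and, for $k<m$, $\deg w^+$ tend to infinity. Note that $H$ does not depend on $i$. Thus, for $\zeta\in\Omega_k$ and small $\varepsilon$, there are circles $\Gamma_\bn$ with center $\zeta$ and radius in $(\varepsilon,2\varepsilon)$ such that
\begin{equation}\label{dominate}
\max_{i<k}\max_{\Gamma_\bn}|A^k_i/L_k|\to0 .
\end{equation}
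For $k=1$ this condition is empty, and we take any such circle that avoids the zeros of $L_1$.

\emph{Lower bound.} Let $k$ be determinate, and let $\zeta\in\Omega_k$ be a pole with $e:=\kappa_k(\zeta)-\kappa_{k+1}(\zeta)>0$. By (\ref{kappa}), $g_k$ has a pole of order $\kappa_k(\zeta)$ at $\zeta$. By (\ref{split}),
\[
L_k+\sum_{i<k}\frac{r_i}{g_k}A^k_i=\frac1{g_k}\Big(\sum_jp_jr_j-\sum_{j>k}g_{k+1,j}p_j\Big).
\]
The right side is holomorphic in a fixed disk about $\zeta$ and vanishes at $\zeta$ to order at least $e$. By (\ref{dominate}) and Rouch\'e's theorem, $L_k$ has at least $e$ zeros inside $\Gamma_\bn$.

Now apply Cramer's rule to the forms $A^k_1,\ldots,A^k_{k-1},L_k$, whose coefficients are holomorphic in $\Omega_k$. It gives
\[
L^\lambda_k=\pm\frac{M_{I_{k-1}}}{M_{I_k}}L_k+\sum_{i<k}c_iA^k_i,
\]
with $c_i$ holomorphic in $\Omega_k$ and independent of $\bn$. The first coefficient has no zeros in $\Omega_k$, by Lemma \ref{reorder}. So $L^\lambda_k$ also has at least $e$ zeros inside $\Gamma_\bn$.

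Summing over $k$ and $\zeta$, admissibility yields $\sum Z_k\ge\sum_\zeta\kappa(\zeta)=D$. This contradicts the upper bound. \hfill$\Box$

\section{Divergence}

In this section the intervals are bounded, $n_1\ge\cdots\ge n_m\ge3$, and $a$ is a fixed real point outside all the intervals. By Lemma \ref{perfect}, for each $x\in\R$ there is a unique $\bp^{\bn,x}\in V_\bn$ such that
\begin{equation}\label{kernel}
\int q(t)\,L_1[\bp^{\bn,x}](t)\,(t-a)\,d\sigma_1(t)=q(x),\qquad\deg q<|\bn| .
\end{equation}
It depends polynomially on $x$.

\begin{lemma}\label{criterion}
Let ${\bf r}={\bf c}/(z-\zeta)$, where ${\bf c}\in\R^m\setminus\{{\bf 0}\}$ and $\zeta\in\R\setminus(\Delta_1\cup\{a\})$. If ${\bf c}\cdot\bp^{\bn,\zeta}(\zeta)$ is bounded along $\Lambda$, then {\rm B)} fails along $\Lambda$.
\end{lemma}

{\bf Proof.} Write $Q=Q_\bn$ and $Q^0=Q^0_\bn$. The defining relations say that
\begin{equation}\label{point}
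\int Q\,L_1[\bp]\,d\sigma_1+Q(\zeta)\,{\bf c}\cdot\bp(\zeta)=0,\qquad\bp\in V_\bn .
\end{equation}
If $Q(\zeta)=0$, then $Q$ is a multiple of $Q^0$, which is impossible since $\zeta\notin\Delta_1$. So $Q$ is unique up to a factor, and we normalize $X_\bn=Q/Q^0$ by $X_\bn(\zeta)=1$. Apply (\ref{kernel}) with $x=\zeta$ and $q=(Q-X_\bn(a)Q^0)/(t-a)$, and use (\ref{point}). This gives
\[
X_\bn(a)=1+(\zeta-a)\,{\bf c}\cdot\bp^{\bn,\zeta}(\zeta).
\]
Thus $X_\bn(a)$ is bounded.

Every zero $b$ of $Q$ is a pole of some component of ${\bf R}_\bn$. Otherwise we could cancel $z-b$, and $(z-\zeta)Q/(z-b)$ would satisfy the unperturbed conditions, forcing $Q^0(\zeta)=0$.

Assume B). Then $X_\bn$ eventually has no zeros on any given compact subset of $\Omega$. By Rouch\'e's theorem, it has a zero $\zeta_\bn\to\zeta$. By (\ref{point}), $Q-Q^0$ is orthogonal to $(t-\zeta)L_1[\bp]$ for $\bp\in V_{\bn-(1,\ldots,1)}$. So it has at least $|\bn|-m$ zeros on $\Delta_1$, and $X_\bn$ takes the value $1$ at most $m$ times in $\Omega$.

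Locally in $\Omega$, an $(m+1)$-th root of $X_\bn$ therefore omits $0$ and a root of unity. By Montel's theorem, $(X_\bn)$ is normal in $\Omega$. Being bounded at $a$, it is bounded on a circle about $\zeta$, and hence equicontinuous at $\zeta$. This contradicts $X_\bn(\zeta)=1$ and $X_\bn(\zeta_\bn)=0$. \hfill$\Box$\medskip

Let $x\in\R\setminus\Delta_1$ and $\bp=\bp^{\bn,x}$. By (\ref{kernel}), $L_1$ is orthogonal to the polynomials of degree at most $|\bn|-2$ with respect to $(t-a)(t-x)\,d\sigma_1$. By Lemmas \ref{division} and \ref{perfect}, $L_k$ has exactly $\nu_k=n_k+\cdots+n_m-1$ zeros off $\Delta_{k+1}$. They are simple and lie in the interior of $\Delta_k$. Let $w_k$ be the monic polynomial with these zeros, and let $w_{m+1}=1$.

For $k\ge2$, $w_k$ is the $\nu_k$-th orthogonal polynomial of $H_k\,d\sigma_k/(w_{k-1}w_{k+1})$, where $H_k=w_{k+1}L_k/w_k$. The function $H_k$ is a constant if $k=m$. Otherwise it is the Cauchy transform of a measure of constant sign on $\Delta_{k+1}$.

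\begin{lemma}\label{interlace}
The zeros of $w_k$ for $(\bn,x)$ interlace with those for $(\bn,x')$, where $x'\in\R\setminus\Delta_1$, $x'\ne x$. They also interlace with those for $(\bn+(1,0,\ldots,0),x)$.
\end{lemma}

{\bf Proof.} We use the Wronskian argument familiar from \cite{ALR}. Take a non-trivial real combination $\bp$ of the two vectors. In the first case, $L_1[\bp]$ is orthogonal to the polynomials of degree at most $|\bn|-3$ with respect to $(t-a)(t-x)(t-x')\,d\sigma_1$. In the second, it is orthogonal to those of degree at most $|\bn|-2$ with respect to $(t-a)(t-x)\,d\sigma_1$. In both cases Lemma \ref{division} shows that the number of sign changes of $L_k[\bp]$ falls short of the bound of Lemma \ref{perfect} by at most one. So $L_k[\bp]$ has no multiple zero in the interior of $\Delta_k$. Hence the Wronskian of the two forms does not vanish there, and their zeros interlace. \hfill$\Box$\medskip

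{\bf Proof of Theorem \ref{TD}.} In each part it suffices to prove the following: every subinterval of the range of $\zeta$ contains a zero of $\zeta\mapsto{\bf c}\cdot\bp^{\bn,\zeta}(\zeta)$, for arbitrarily large $\bn$ of the prescribed type. Indeed, by Baire's theorem, the points where this continuous function has modulus less than $1$ for infinitely many $\bn$ then form a dense $G_\delta$ set. Lemma \ref{criterion} applies to them.

a) Here ${\bf c}\cdot\bp(\zeta)=L_k[\bp](\zeta)$ and $\bn=(n,\ldots,n)$. Fix $x_*\in I$. We first show that, for $x=x_*$ and large $n$, the polynomial $w_k$ has a zero in any given interval $(t_0-\delta,t_0+\delta)\subset I$.

Split $2n-2$ zeros of $w_{k-1}$ into $n-3$ pairs $y,y'$ and four more zeros, which form a monic polynomial $W_1$. For a small fixed $\epsilon>0$ put
\[
\phi(t)=\prod\Big(1-\frac{\epsilon(t-t_0)^2}{(t-y)(t-y')}\Big).
\]
On $\Delta_k$ we have $e^{-Cn(t-t_0)^2}\le\phi(t)\le e^{-n(t-t_0)^2/C}$. The function $(\delta^2-(t-t_0)^2)\,\phi\,w_{k-1}w_{k+1}/W_1$ is a polynomial of degree less than $2\nu_k$. If $w_k$ had no zero in the interval, Gauss quadrature would give
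\[
\int(\delta^2-(t-t_0)^2)\,\phi(t)\,|H_k(t)/W_1(t)|\,d|\sigma_k|(t)\le0 .
\]
This is false for large $n$, because $t_0\in\operatorname{supp}\sigma_k$ and $|H_k/W_1|$ varies by a bounded factor on $\Delta_k$.

Let $y_1(x)<y_2(x)<\cdots$ be the zeros of $w_k$. They are continuous in $x\in I$. For large $n$, a given closed interval $J\subset I$ contains three consecutive zeros $y_{i-1}(x_*),y_i(x_*),y_{i+1}(x_*)$. By Lemma \ref{interlace}, $y_i$ maps $J$ into itself. At a fixed point $\zeta$ we have $L_k[\bp^{\bn,\zeta}](\zeta)=0$, as required.

b) Assume $\theta\le1$, and take $a=2$ and $\bn=(n+t,n)$ with $0\le t\le\theta n$. Now ${\bf c}\cdot\bp=p_1=L_1-\widehat\sigma_2p_2$. For $\bp=\bp^{\bn,x}$ and $x,z\ge10$, (\ref{orth}) gives
\[
Y_t(x,z):=\frac{L_1(z)}{\widehat\sigma_2(z)p_2(z)}=\frac{w_1(z)}{\widehat\sigma_2(z)w_2^2(z)}\int_{-1}^1\frac{w_2^2(y)\,dy}{w_1(y)(z-y)}>0 .
\]
We look for solutions of $Y_t(\zeta,\zeta)=1$. Put $h=\int_{-1}^1w_2^2\,dy/w_1$. Up to a bounded term, $\log Y_t$ equals
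\[
\psi_t(x,z):=\log\frac{h\,w_1(z)}{w_2^2(z)}=\log h+(t+1)\log z+E,\qquad|E|\le\frac{C_1n}z,\quad|\partial_zE|\le\frac{C_1n}{z^2},
\]
where $C_1$ is an absolute constant.

The number $h$ is the minimum of $\int_{-1}^1P^2dy/w_1$ over monic $P$ of degree $n-1$. Each linear factor of $w_1$ lies between $2$ and $5$ on $[-1,1]$. Comparison with $y^{n-1}$ and with the Legendre polynomials gives $-C_2n\le\log h\le-n$ for large $n$, with $C_2$ absolute. By Lemma \ref{interlace}, for $z$ in a fixed compact interval, $\psi_t(x,z)$ changes by a bounded amount when $x$ is changed or $t$ is increased by $1$.

Let $R$ be large in terms of $\theta,C_1,C_2$. Let $R\le\alpha<\beta\le2\alpha$ and $\gamma=(\alpha+\beta)/2$. For large $n$ we have $\psi_0(\gamma,\gamma)<0<\psi_{\lfloor\theta n\rfloor}(\gamma,\gamma)$. Let $t$ be the first index with $\psi_t(\gamma,\gamma)\ge0$. Then $\psi_t(\gamma,\gamma)$ is bounded, and $(t+1)\log\gamma\ge n/2$. Consequently, on $[\alpha,\beta]$,
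\[
\partial_z\psi_t(\gamma,z)\ge\frac{n}{2z\log\gamma}-\frac{C_1n}{z^2}\ge\frac nC .
\]
It follows that $\psi_t(\alpha,\alpha)\to-\infty$ and $\psi_t(\beta,\beta)\to+\infty$. So $Y_t(\zeta,\zeta)=1$ for some $\zeta\in(\alpha,\beta)$. \hfill$\Box$

\section{Complex coefficients}

Assume the hypotheses of Theorem \ref{TC}, and put $\Delta_0=\emptyset$. For a polynomial $P$ define
\[
\Psi_0[P]=P,\qquad\Psi_k[P](z)=\int\frac{\Psi_{k-1}[P](x)}{z-x}\,d\sigma_k(x),\quad k=1,\ldots,m .
\]
The computation which led to (\ref{A}) also gives
\begin{equation}\label{second}
\int\frac{P(x)\,ds_{1,j}(x)}{z-x}=\sum_{k=1}^j(-1)^{k-1}v_{k,j}(z)\Psi_k[P](z).
\end{equation}
Let $Q^0_s$ be the unperturbed polynomial for the multi-index with $|\bn|=s$ and $n_1\ge\cdots\ge n_m\ge n_1-1$. Put $\Psi_{s,k}=\Psi_k[Q^0_s]$. We recall two facts, both collected in \cite[Section 3]{LL}.

The first is from \cite{GRS}. Off $\Delta_{k-1}$, the function $\Psi_{s,k-1}$ has exactly $n_k+\cdots+n_m$ zeros, for $1\le k\le m+1$. They are simple and lie in $\Delta_k$. Let $w_k$ be the monic polynomial that they form, $w_0=1$, and $H_k=w_{k-1}\Psi_{s,k-1}/w_k$. Then $w_k$ is an orthogonal polynomial of $H_k\,d\sigma_k/(w_{k-1}w_{k+1})$, and
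\begin{equation}\label{H}
H_{k+1}(z)=\int\frac{w_k^2(x)H_k(x)\,d\sigma_k(x)}{(z-x)w_{k-1}(x)w_{k+1}(x)},\qquad H_1=1 .
\end{equation}
Apply Lemma \ref{estimate} with $G=\Psi_{mn,k}$, $B=\Psi_{mn,k-1}$, $w^\pm=w_{k\mp1}$ and $H=H_k$. Since $S/|H_k|$ is locally bounded, we get
\begin{equation}\label{order}
\Psi_{mn,k}/\Psi_{mn,k-1}\to0\qquad\mbox{inside }\ \C\setminus\textstyle\bigcup\Delta_j .
\end{equation}

The second fact is the ratio asymptotics of \cite{ALR}, in the form of \cite[Propositions 3.1 and 3.2]{LL}. Let $\mathcal R$ be the compact Riemann surface of genus zero obtained by gluing the sheets $\overline\C\setminus(\Delta_k\cup\Delta_{k+1})$, $k=0,\ldots,m$, consecutively. For $l=1,\ldots,m$, there is a meromorphic function $\varphi^{(l)}$ on $\mathcal R$ whose divisor is a simple pole at $\infty^{(0)}$ and a simple zero at $\infty^{(l)}$. Its branches satisfy
\begin{equation}\label{ratio}
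\lim_{n\to\infty}\Psi_{mn+l,k}/\Psi_{mn+l-1,k}=\varphi^{(l)}_k\qquad\mbox{inside }\ \C\setminus(\Delta_k\cup\Delta_{k+1}).
\end{equation}
The cited propositions give (\ref{ratio}) up to a sign on each sheet. The signs on adjacent sheets agree because, by (\ref{H}), $\Psi_{s,k}/\Psi_{s,k-1}$ has the sign of $\sigma_k$ just to the right of $\Delta_k$ for all $s$.

\medskip
{\bf Proof of Theorem \ref{TC}.} It suffices to show that every subsequence of $\Lambda$ has a further subsequence along which the conclusions hold, for any choice of the solutions $Q=Q_\bn$. We may assume that one permutation $\lambda$ sorts all $\bn$.

Put $n=\nmin-D$. The polynomial $TQ$ is orthogonal to $x^\nu ds_{1,j}$ for $\nu<n$ and all $j$. Its degree is at most $mn+\ell$, with $\ell$ fixed. Following the method of \cite{LL}, we expand
\[
TQ=\sum_{s=0}^\ell\alpha_{\bn,s}Q^0_{mn+s}.
\]
Normalize by $\max_s|\alpha_{\bn,s}|=1$ and pass to a subsequence along which the coefficients converge. Put $y_0=Q$ and $y_k=(-1)^{k-1}\Psi_k[TQ]/T$ for $k\ge1$.

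By (\ref{ratio}), $\Psi_{mn+s,k}/\Psi_{mn,k}$ tends to the $k$-th branch of a function on $\mathcal R$ whose only pole is $\infty^{(0)}$, of order $s$. These functions are linearly independent. Hence
\[
y_k/\Psi_{mn,k}\to\pm\mathcal F_k ,
\]
where the $\mathcal F_k$ are the branches of a meromorphic function $\mathcal F\not\equiv0$ on $\mathcal R$. Its poles lie over $\infty$ and over the zeros of $T$. Take small circles about the poles $\zeta$, and one large circle, on which no $\mathcal F_k$ vanishes and which cut off no zeros of the $\mathcal F_k$ other than $\zeta$ and $\infty$. By (\ref{order}), $y_l/y_k\to0$ on these circles for $l>k$.

By (\ref{second}), and by (\ref{A}) with $k=m+1$,
\begin{equation}\label{Phiy}
\Phi_{\bn,j}=\sum_{k=1}^jv_{k,j}y_k,\qquad y_k=\sum_{j=1}^ku_{k,j}\Phi_{\bn,j}.
\end{equation}

\emph{Orders over $\zeta$.} The order of $\mathcal F_k$ at $\zeta$ equals, for large $|\bn|$, the winding number of $y_k$ on the small circle. By (\ref{Phiy}), $y_k-g_kQ$ is holomorphic at $\zeta$ for $k\ge1$.

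If $\kappa_{k+1}=0$, then $y_k$ has a pole of order at most $\kappa_k$. Otherwise, by (\ref{kappa}), some $g_l$ with $l>k$ has a pole of order $\kappa_{k+1}$. Then $y_k-(g_k/g_l)y_l$ has a pole of order at most $\kappa_k-\kappa_{k+1}$, and it has the same winding number as $y_k$. In both cases the order of $\mathcal F_k$ is at least $\kappa_{k+1}-\kappa_k$.

Similarly, if $g_l$ has a pole of order $\kappa$, then $y_0-y_l/g_l$ vanishes to order at least $\kappa$. So the order of $\mathcal F_0$ is at least $\kappa$. The orders of $\mathcal F$ over $\zeta$ therefore have a non-negative sum.

\emph{Orders over $\infty$.} Let $\omega_k$ be the winding number of $y_k$ on the large circle. Clearly $\omega_0\le|\bn|$. For $k\ge1$, form the determinant with columns $I_k$ whose rows are the first $k-1$ rows of $M$ and the row $(\Phi_{\bn,j})$. By (\ref{Phiy}), it can be written in two ways:
\[
\sum_{j\in I_k}\pm M_{I_k\setminus\{j\}}\Phi_{\bn,j}=M_{I_k}y_k+\sum_{l>k}c_ly_l ,
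\]
with $c_l$ independent of $\bn$. For $j\in I_k$ we have $d(I_k\setminus\{j\})\ge d(I_{k-1})$, unless $j\ge k>\lambda(k)$. In that case it is smaller by one, but $n_j>n_{\lambda(k)}$. So the left side, which is holomorphic outside the circle, is $\cO(z^{-n_{\lambda(k)}-1-d(I_{k-1})})$. By Rouch\'e's theorem and Lemmas \ref{minors} and \ref{reorder},
\[
\omega_k\le-n_{\lambda(k)}-1+d(I_k)-d(I_{k-1}).
\]
Since $d(I_0)=d(I_m)=0$, we get $\sum_{k=0}^m\omega_k\le-m$. By (\ref{H}), the winding numbers of the $\Psi_{mn,k}$ add up to $mn-m(n+1)=-m$. Hence the orders of $\mathcal F$ over $\infty$ also have a non-negative sum.

The sum of all the orders of $\mathcal F$ is zero. Consequently all the above inequalities are equalities, and $\mathcal F$ has no other zeros. In particular $\omega_0=|\bn|$, so $\deg Q=|\bn|$, which gives uniqueness. Moreover, the zeros of $\mathcal F_0=\lim Q/Q^0_{mn}$ in $\C\setminus\Delta_1$ are exactly those of $T$, with the same multiplicities. Hurwitz's theorem yields the statement about the zeros of $Q$.

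Finally, let $R^0_{s,j}$ be the unperturbed approximants with denominator $Q^0_s$. Then
\[
f_j-\frac{P_{\bn,j}}{Q}=\sum_{s=0}^\ell\alpha_{\bn,s}\frac{Q^0_{mn+s}}{TQ}\big(\widehat s_{1,j}-R^0_{mn+s,j}\big).
\]
The quotients on the right are bounded on compact subsets of $\Omega$. The differences tend to zero geometrically, by Theorem \ref{T1} with ${\bf r}={\bf 0}$. \hfill$\Box$

\end{document}
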